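\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dcc}{d_{\textup{cc}}}
\newcommand{\Bcc}{B_{\textup{cc}}}
\newcommand{\BE}{B_{\textup{Euc}}}
\newcommand{\expap}{\exp_{\textup{ap}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the ball-box theorem\\ and of the Poincar\'e inequality\\
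for step-$s$ involutive families of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
We give a short, self-contained proof of the theorem of Montanari and Morbidelli on
$s$-involutive families of $C^s$ vector fields. It comprises a ball-box theorem for
almost exponential maps, the doubling property and the Poincar\'e inequality on control
balls. The injectivity of the almost exponential maps comes directly from Schauder's
fixed point theorem. No auxiliary coordinates and no Frobenius theorem are needed, and the
coefficients in the involutivity condition only have to be locally bounded.
\end{abstract}

\section{Introduction and main results}

This paper deals with the control balls of a family $\HH=\{X_1,\dots,X_m\}$ of $C^s$
vector fields in $\R^n$, when H\"ormander's condition is replaced by an involutivity
condition of order $s$. The balls may then have dimension smaller than $n$. Montanari and
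Morbidelli \cite[Theorem~1.1]{MM} showed that they can still be parametrized by
\emph{almost exponential maps}, and that they satisfy a doubling estimate and a Poincar\'e
inequality. We prove their theorem by a shorter route, which uses only textbook analysis.

For smooth H\"ormander vector fields, the structure of control balls was found by Nagel,
Stein and Wainger \cite{NSW}, whose charts are exponentials of linear combinations of
commutators. Tao and Wright \cite{TW} studied these charts by ODE methods. Street
\cite{Street} extended their analysis to families that satisfy Hermann's integrability
condition \cite{Hermann} but need not span $\R^n$.

The Poincar\'e inequality for H\"ormander vector fields is due to Jerison \cite{Jerison}.
Lanconelli and Morbidelli \cite{LM} showed how to derive it from charts which are
compositions of flows of the $X_j$ themselves. These are the almost exponential maps,
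studied in \cite{Morbidelli,MMballs,MMexp}. They are in general little better than $C^1$,
even for smooth vector fields.

We now describe the setting. For a word $w=w_1\cdots w_\ell$ in the letters $1,\dots,m$,
put $\abs w=\ell$ and $X_w=[X_{w_1},\dots[X_{w_{\ell-1}},X_{w_\ell}]\dots]$. List the $X_w$
with $1\le\abs w\le s$ as $Y_1,\dots,Y_q$, with lengths $\ell_1,\dots,\ell_q$. We call
$\HH$ \emph{$s$-involutive} if $X_j\in C^s$ for all $j$, so that $Y_k\in C^1$ for all $k$,
and if there are locally bounded functions $c_{jw}^k$ such that
\begin{equation}\label{invol}
 [X_j,X_w]=\sum_{k=1}^q c_{jw}^kY_k\qquad\text{for $1\le j\le m$ and $\abs w=s$.}
\end{equation}
This form of the condition is taken from \cite{MMexp}. The class $\mathcal B_s$ of
\cite{MM} requires such an expansion for all the brackets $[Y_i,Y_j]$, with coefficients
that are also $C^1$ along the orbits. Thus \emph{every $\mathcal B_s$ family is
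$s$-involutive}.

Let $p_x$ be the dimension of the span of $Y_1(x),\dots,Y_q(x)$. For $r>0$ put
$\wt Y_k=r^{\ell_k}Y_k$, and for $I=(i_1,\dots,i_p)$ put
\begin{equation}\label{defE}
 E_{I,x,r}(h)=\expap(h_1\wt Y_{i_1})\circ\cdots\circ\expap(h_p\wt Y_{i_p})(x).
\end{equation}
The approximate exponentials $\expap$, the control balls $\Bcc$ of $\HH$ and the control
balls $B_\varrho$ of the commutators are defined in Section~\ref{prelim}. We write $\BE(t)$
for the Euclidean ball of radius $t$ about the origin and $f_B$ for the average of $f$ on
$B$. Finally, $\sigma^p$ is the $p$-dimensional surface (Hausdorff) measure.

\begin{theorem}\label{main}
Let $\HH$ be $s$-involutive and let $\Omega\subset\R^n$ be bounded. There is $C>1$ with the
following properties, for all $x\in\Omega$ and $0<r<C^{-1}$, where $p=p_x$.
\begin{enumerate}
\item[\textup{(i)}] For a suitable $I=(i_1,\dots,i_p)$, the map $E=E_{I,x,r}$ is $C^1$ and
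one-to-one on $\BE(1)\subset\R^p$, and
\begin{gather}
 C^{-1}\le\frac{\abs{\p_1E(h)\wedge\cdots\wedge\p_pE(h)}}
 {\abs{\wt Y_{i_1}(x)\wedge\cdots\wedge\wt Y_{i_p}(x)}}\le C
 \qquad\text{for all $h\in\BE(1)$,}\label{jac}\\
 E(\BE(1))\supseteq B_\varrho(x,C^{-1}r).\label{incl}
\end{gather}
\item[\textup{(ii)}] $\sigma^p(\Bcc(x,2r))\le C\sigma^p(\Bcc(x,r))$.
\item[\textup{(iii)}] For every $C^1$ function $f$,
\[
 \int_{\Bcc(x,r)}\abs{f-f_{\Bcc(x,r)}}\,d\sigma^p
 \le C\sum_{j=1}^m\int_{\Bcc(x,r)}\abs{rX_jf}\,d\sigma^p .
\]
\end{enumerate}
\end{theorem}

For $\mathcal B_s$ families this is \cite[Theorem~1.1]{MM}. As there, $C$ does not involve
any lower bound for wedge products of commutators. Here it does not involve derivatives of
the coefficients in \eqref{invol} either; see \eqref{defL}. For instance, the pair
$\p_1,\ e^{a(x_1)}\p_2$ with $a\in C^1\setminus C^2$ is $1$-involutive but is not in
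$\mathcal B_1$.

The proof in \cite{MM} starts from the expansions of $E$ obtained in \cite{MMexp}. The
inclusion \eqref{incl} then uses the Frobenius theorem of \cite{MMfrob} and Bony's
invariance theorem. Injectivity takes the most work: Street's theory of exponential
coordinates is redone at lower regularity, and those coordinates are lifted through $E$.
We know of no other proof at this level of regularity.

Our proof uses none of these results. We pull all vectors back to the base point $x$ and
obtain, by linear algebra, an identity of the form
\[
 \bigl(\wt Y_1,\dots,\wt Y_q\bigr)(E(h))=dE(h)\,Z(h).
\]
Here $Z$ is a bounded continuous matrix, whose columns $i_1,\dots,i_p$ are close to those of
the identity. Continuity of $Z$ turns out to be enough. For \eqref{incl}, we solve the
control equation in the variable $h$ and use uniqueness in $\R^n$, so we never need to know
that orbits are manifolds. For injectivity, Schauder's theorem joins any two points by an
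integral curve of a constant combination of those columns. If the two points have the same
image, this gives a closed orbit of a vector field with small Lipschitz constant, and such an
orbit is a point.

Several ideas are borrowed. The choice of $I$ by maximality and the lifting of paths come
from \cite{NSW}. Reducing injectivity to the absence of closed orbits is the idea of
\cite[p.~622]{TW} and \cite[Proposition~3.20]{Street}, and the estimate that excludes such
orbits is a crude form of Yorke's \cite{Yorke}. In \cite{TW,Street} the joining curve comes
from an inverse function theorem, which needs bounds on the derivatives of the pulled back
fields. Replacing it by a fixed point argument is our main simplification. The two lemmas of
Section~\ref{deriv} are simpler substitutes for \cite[Theorems~3.5 and~3.11]{MMexp}. In
Section~\ref{poinc} we integrate along flows as in \cite{LM}, and then use a chain of balls
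as in \cite{FLW,HK}.

We also mention some related work. Nonsmooth H\"ormander vector fields are treated in
\cite{BBP,MMballs}, and in \cite{MMjac} under horizontal regularity assumptions that we do
not cover. Stovall and Street \cite{SS} develop the ODE approach to exponential coordinates
for $C^1$ vector fields. Eriksson-Bique and Le Donne \cite{EL} adapt the method of \cite{LM}
to a special class of merely continuous vector fields.

Section~\ref{prelim} fixes the notation, and in Section~\ref{deriv} we differentiate the
approximate exponentials. Part (i) of the theorem is proved in Section~\ref{ballbox}, and
parts (ii) and (iii) in Section~\ref{poinc}.

\section{Preliminaries}\label{prelim}

\paragraph{Constants.}
Fix a bounded open set $\Omega_0\supset\overline\Omega$. Let
$d_0=\dist(\Omega,\R^n\setminus\Omega_0)$, $\Omega_1=\{x:\dist(x,\Omega)<d_0/2\}$ and
\begin{equation}\label{defL}
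 L=\sum_k\sup_{\Omega_0}\bigl(\abs{Y_k}+\abs{DY_k}\bigr)
   +\sum_{j,w,k}\sup_{\Omega_0}\abs{c_{jw}^k}.
\end{equation}
All constants depend only on $n,m,s,L$ and $d_0$. We write $a\approx b$ for
$C^{-1}b\le a\le Cb$. The symbol $O(\delta)$ denotes a vector or a matrix of norm at most
$C\delta$. It may depend on all the variables, and \emph{no regularity of this dependence is
implied}. The identity matrix is $\one$.

Base points lie in $\Omega_1$, and radii are at most a constant $r_0\le1$, which we reduce
finitely many times. Every trajectory used at radius $r$ stays within Euclidean distance
$Cr$ of the base point $x$. For small $r_0$, therefore, all our constructions are defined and
take place in the Euclidean ball of centre $x$ and radius $d_0/2$. This ball lies in
$\Omega_0$, and the $Y_k$ are Lipschitz on it.

\paragraph{Control distances.}
The distance $\varrho(x,y)$ is the infimum of the $r>0$ for which a Lipschitz path
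$\gamma\colon[0,1]\to\R^n$ joins $x$ to $y$ and satisfies
$\dot\gamma=\sum_kb_k(t)r^{\ell_k}Y_k(\gamma)$ a.e., with $\abs{b(t)}\le1$. Choosing the
control of least norm, we may take $b$ measurable. The distance $\dcc\ge\varrho$ is defined
in the same way, using only $X_1,\dots,X_m$. The corresponding open balls are $B_\varrho$ and
$\Bcc$.

By the Arzel\`a--Ascoli theorem and weak compactness of the controls, $\{\dcc\le t\}$ is
closed in $\Omega_1\times\R^n$ for $t\le r_0$. Hence the sets over which we integrate are
Borel. If $p_x=0$, all balls centred at $x$ equal $\{x\}$ and Theorem~\ref{main} is trivial,
so we assume $p_x\ge1$.

\paragraph{Scaling and maximality.}
Given $r$, put $\wt X_w=r^{\abs w}X_w$, and let $\wt Y$ be the $n\times q$ matrix with
columns $\wt Y_k$. If $\abs w<s$, then $[\wt X_j,\wt X_w]=\wt X_{jw}$. If $\abs w=s$, this
bracket equals $\sum_kr^{s+1-\ell_k}c_{jw}^k\wt Y_k$. Taking brackets column by column, we
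thus have
\begin{equation}\label{struct}
 [\wt X_j,\wt Y]=\wt Y\,O(1)\qquad\text{on $\Omega_0$.}
\end{equation}

Let $\I(p,q)$ be the set of increasing $p$-tuples in $\{1,\dots,q\}$. If $A$ has $q$ columns
and $I\in\I(p,q)$, then $A_I$ is the submatrix with columns $i_1,\dots,i_p$. If $A$ has $p$
columns, then $\vol A$ is the norm of their wedge product. Put
\[
 \lambda(x,r)=\max_{I\in\I(p_x,q)}\vol\wt Y_I(x)>0,
\]
and call $I$ \emph{maximal} at $(x,r)$ if it attains the maximum. Clearly
\begin{equation}\label{lambda}
 \lambda(x,r)\le\lambda(x,ar)\le a^{sn}\lambda(x,r)\qquad\text{for $a\ge1$.}
\end{equation}
If $I$ is maximal, there is a $p_x\times q$ matrix $b$ such that
\begin{equation}\label{cramer}
 \wt Y(x)=\wt Y_I(x)\,b,\qquad b_I=\one,\qquad\abs{b_{kj}}\le1 .
\end{equation}
The last bound holds because replacing the $k$-th column of $\wt Y_I(x)$ by $\wt Y_j(x)$
multiplies the volume by $\abs{b_{kj}}$.

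\paragraph{Approximate exponentials.}
We use the definition of \cite[Section~2]{MMexp}, written for the scaled fields. For
$\tau\ge0$ let
\begin{equation}\label{comm}
 \Gamma^j_\tau=e^{\tau\wt X_j},\qquad
 \Gamma^{jw}_\tau=(\Gamma^w_\tau)^{-1}\circ e^{-\tau\wt X_j}\circ\Gamma^w_\tau\circ
 e^{\tau\wt X_j}.
\end{equation}
With $\tau=\abs t^{1/\abs w}$, the map $\expap(t\wt X_w)=\expap(tr^{\abs w}X_w)$ is
$\Gamma^w_\tau$ if $t\ge0$, and $(\Gamma^w_\tau)^{-1}$ if $t<0$.

A \emph{broken flow} of duration $T$ is a family of maps $\phi_t$, $0\le t\le T$, with
$\phi_0=\mathrm{id}$, obtained by following in turn finitely many of the fields
$\pm\wt X_j$ for prescribed times. Note that $\dcc(y,\phi_t(y))\le tr$. The map
$\Gamma^w_\tau$ has fewer than $2^{s+1}$ factors. Put $N=n2^{s+1}$. For $p\le n$ and
$\abs h\le1$, the composition in \eqref{defE} is then the final map $\phi_T$ of a broken
flow, which does not depend on $x$, and
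\begin{equation}\label{duration}
 T\le N\abs h^{1/s}.
\end{equation}

\paragraph{Classical tools.}
Apart from Gronwall's inequality and the $C^1$ regularity of flows of $C^1$ vector fields,
we use the following three theorems.
\begin{itemize}
\item \emph{Carath\'eodory.} Let $F(t,\theta)$ be bounded, measurable in $t$ and continuous in
$\theta$. Then the Cauchy problem for $\dot\theta=F(t,\theta)$ has a Lipschitz solution,
which can be continued as long as it stays in a compact subset of the domain.
\item \emph{Schauder.} A continuous map of a nonempty compact convex subset of a Banach space
into itself has a fixed point.
\item \emph{Area formula.} If $E$ is $C^1$ and one-to-one on an open set $U\subset\R^p$, then
$\int_{E(U)}u\,d\sigma^p=\int_Uu(E(h))\vol dE(h)\,dh$ for every Borel function $u\ge0$.
\end{itemize}

\section{Derivatives of approximate exponentials}\label{deriv}

For a $C^1$ diffeomorphism $F$ and a vector field $W$, write $F^*W(y)=dF(y)^{-1}W(F(y))$.
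If $V$ is $C^1$, the matrix $J=de^{tV}(y)$ solves $\dot J=DV\,J$, so that
$(J^{-1})'=-J^{-1}DV$. Hence, for $C^1$ fields $V$ and $W$,
\begin{equation}\label{lie}
 \frac d{dt}(e^{tV})^*W=(e^{tV})^*[V,W].
\end{equation}
For a $C^1$ family of diffeomorphisms $G_t$, define its \emph{velocity} by
$v(G)=(dG_t)^{-1}\p_tG_t$. By \eqref{lie} with $W=V$, the flow of $V$ has velocity $V$. The
chain rule gives
\begin{equation}\label{chain}
 v(G\circ H)=H^*v(G)+v(H).
\end{equation}
The two facts that we need are the following.

\begin{lemma}\label{transport}
Let $F=\phi_T$ be the final map of a broken flow of duration $T\le N$. Then
\[
 \abs{dF}+\abs{(dF)^{-1}}\le C\qquad\text{and}\qquad F^*\wt Y=\wt Y\,(\one+O(T)).
\]
In particular, $F^*$ sends vector fields of the form $\wt Y\,O(\delta)$ to vector fields of
the same form.
\end{lemma}

\begin{lemma}\label{velocity}
Let $\abs w=\ell\le s$ and $G_t=\expap(t\wt X_w)$. The map $(t,y)\mapsto G_t(y)$ is $C^1$
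for $\abs t<1$, and
\begin{equation}\label{vel}
 v(G)=\wt X_w+\wt Y\,O(\abs t^{1/\ell}).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{transport}]
The first bound follows from the equations for $J$ and $J^{-1}$ above. For the second, fix
$y$ and let $W(t)=\phi_t^*\wt Y(y)$. By \eqref{lie} and \eqref{struct}, $\dot W=W\,O(1)$
except at finitely many times. So every row vector $\alpha$ satisfies
$\abs{\alpha\dot W}\le C\abs{\alpha W}$, and Gronwall's inequality gives
\[
 \abs{\alpha(W(T)-W(0))}\le(e^{CT}-1)\abs{\alpha W(0)}.
\]
Thus $\alpha W(0)\mapsto\alpha(W(T)-W(0))$ is a well defined linear map on the row space of
$W(0)$, of norm $O(T)$. Extend it by zero on the orthogonal complement.\footnote{This is the
finite-dimensional case of Douglas' factorization lemma \cite{Douglas}.} It is then right
multiplication by a matrix $R=O(T)$, and $W(T)=W(0)(\one+R)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{velocity}]
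Let $\Gamma_\tau=(\Gamma^w_\tau)^{\pm1}$, with $0\le\tau\le1$. The main point is the formula
\begin{equation}\label{veltau}
 v(\Gamma)=\pm\ell\tau^{\ell-1}\wt X_w+\wt Y\,O(\tau^\ell).
\end{equation}
We expand $v(\Gamma)$ in powers of $\tau$, and then find the coefficients by a classical
computation with formal series; compare \cite[Lemma~2.21]{NSW}.

\step{Step 1. Expansion.}
Write $\Gamma_\tau=e^{\tau V_M}\circ\cdots\circ e^{\tau V_1}$ with $V_k\in\{\pm\wt X_j\}$.
By \eqref{chain},
\begin{equation}\label{sum}
 v(\Gamma)=\sum_{k=1}^M(e^{\tau V_1})^*\cdots(e^{\tau V_{k-1}})^*V_k .
\end{equation}
For $V=\pm\wt X_j$ and $\abs u\le\ell$, Taylor's formula and \eqref{lie} give
\begin{equation}\label{taylor}
 (e^{\tau V})^*\wt X_u=\sum_{i=0}^{\ell-\abs u}\frac{\tau^i}{i!}\ad_V^i\wt X_u
 +\wt Y\,O(\tau^{\ell+1-\abs u}).
\end{equation}
Indeed, only commutators of length at most $\ell$, which are $C^1$, are differentiated. The
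integral remainder at $y$ is $\tau^{\ell+1-\abs u}/(\ell+1-\abs u)!$ times a weighted average
of the vectors $(e^{\tau'V})^*\ad_V^{\ell+1-\abs u}\wt X_u(y)$, $0\le\tau'\le\tau$. By
\eqref{struct} and Lemma~\ref{transport}, these lie in the compact convex set
$\{\wt Y(y)a:\abs a\le C\}$, and so does their average.

By \eqref{taylor}, each pullback in \eqref{sum} turns a term $\tau^{\abs u-1}\wt X_u$ into a
linear combination of such terms, plus an error $\wt Y\,O(\tau^\ell)$. By
Lemma~\ref{transport}, the later pullbacks preserve the form of the error. Therefore
\begin{equation}\label{expansion}
 v(\Gamma)=\sum_{\abs u\le\ell}a_u\tau^{\abs u-1}\wt X_u+\wt Y\,O(\tau^\ell).
\end{equation}
The real numbers $a_u$ are those obtained by replacing each $(e^{\tau V})^*$ in \eqref{sum}
by the series $e^{\tau\ad_V}$ and discarding the powers $\tau^i$ with $i\ge\ell$.

\step{Step 2. The coefficients.}
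Consider formal power series in $\tau$ whose coefficients are polynomials in noncommuting
variables $\xi_1,\dots,\xi_m$, and let $\xi_u$ denote the nested commutators of these
variables. Put $\eta_k=\pm\xi_j$ when $V_k=\pm\wt X_j$, and let
$g=e^{\tau\eta_1}\cdots e^{\tau\eta_M}$. Then
\[
 g'g^{-1}=\sum_{k=1}^Me^{\tau\ad_{\eta_1}}\cdots e^{\tau\ad_{\eta_{k-1}}}\eta_k
 \equiv\sum_{\abs u\le\ell}a_u\tau^{\abs u-1}\xi_u\pmod{\tau^\ell},
\]
with the same numbers $a_u$.

By \eqref{comm}, the series $g_w$ attached to $\Gamma^w_\tau$ satisfy $g_j=e^{\tau\xi_j}$
and $g_{jw}=g_jg_wg_j^{-1}g_w^{-1}$. Hence
\[
 g_{jw}-1=[g_j-1,\,g_w-1]\,g_j^{-1}g_w^{-1},
\]
and by induction $g_w\equiv1+\tau^{\abs w}\xi_w\pmod{\tau^{\abs w+1}}$. Since
$g=g_w^{\pm1}$, we get $g'g^{-1}\equiv\pm\ell\tau^{\ell-1}\xi_w\pmod{\tau^\ell}$. We conclude
that
\[
 \sum_{\abs u\le\ell}a_u\tau^{\abs u-1}\xi_u=\pm\ell\tau^{\ell-1}\xi_w .
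\]
This identity has degree at most $s$ in the $\xi_j$, and $X_j\in C^s$. We may therefore
substitute $\wt X_j$ for $\xi_j$ and let both sides act on smooth functions. Each $\xi_u$
becomes $\wt X_u$, and \eqref{expansion} becomes \eqref{veltau}.

\step{Step 3. The variable $t$.}
For $t=\pm\tau^\ell\ne0$, dividing \eqref{veltau} by $dt/d\tau=\pm\ell\tau^{\ell-1}$ gives
\eqref{vel}. The maps $G_t(y)$ and $dG_t(y)$ are continuous in $(t,y)$, also at $t=0$. By
\eqref{vel}, $\p_tG_t\to\wt X_w$ locally uniformly as $t\to0$. By the mean value theorem,
$\p_tG_t$ exists at $t=0$ as well and equals $\wt X_w$. All partial derivatives are thus
continuous.
\end{proof}

\section{Ball-box theorem for almost exponential maps}\label{ballbox}

We first work on a small ball. Theorem~\ref{main}-(i) will follow by a change of scale.

\begin{theorem}\label{bb}
There are constants $\e\in(0,1/7)$, $r_0>0$ and $C_1>1$ with the following property. Let
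$x\in\Omega_1$ and $r\le r_0$, let $I$ be maximal at $(x,r)$, and put $E=E_{I,x,r}$. Then:
\begin{enumerate}
\item[\textup{(a)}] $E$ is $C^1$ on $\BE(\e)$, and on this ball
$\vol dE(h)\approx\lambda(x,r)$ and $p_{E(h)}=p_x$;
\item[\textup{(b)}] $E(\BE(\delta))\supseteq B_\varrho(x,\delta r/C_1)$ for $0<\delta\le\e$;
\item[\textup{(c)}] $E$ is one-to-one on $\BE(\e)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p=p_x$, $G^k=\expap(h_k\wt Y_{i_k})$ and $F=G^1\circ\cdots\circ G^p$, so that
$E(h)=F(x)$. By Lemma~\ref{velocity}, $E$ is $C^1$ on $\BE(1)$.

\step{Step 1. The matrix $Z$ and the proof of \textup{(a)}.}
Apply \eqref{chain} in the variable $h_k$, and then Lemmas~\ref{velocity}
and~\ref{transport} with \eqref{duration}. This gives
\[
 dF(x)^{-1}\p_kE(h)=(G^{k+1}\circ\cdots\circ G^p)^*v(G^k)(x)
 =\wt Y_{i_k}(x)+\wt Y(x)\,O(\abs h^{1/s}).
\]
Lemma~\ref{transport} also gives
\[
 dF(x)^{-1}\wt Y(E(h))=F^*\wt Y(x)=\wt Y(x)\bigl(\one+O(\abs h^{1/s})\bigr).
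\]
Put $A=dF(x)\wt Y_I(x)$. Then $\vol A\approx\lambda(x,r)$, because $dF(x)$ and its inverse
are bounded. By \eqref{cramer}, the two formulas become
\[
 dE(h)=A\bigl(\one+O(\abs h^{1/s})\bigr),\qquad
 \wt Y(E(h))=A\bigl(b+O(\abs h^{1/s})\bigr).
\]
For small $h$, it follows that $\vol dE(h)\approx\lambda(x,r)$, so that $dE(h)$ is
injective. It also follows that $\wt Y(E(h))=dE(h)Z(h)$ with $Z(h)=b+O(\abs h^{1/s})$.
Since $b_I=\one$, we can fix $\e$ and $C_1$ so that all this holds for $\abs h\le7\e$, with
\begin{equation}\label{Z}
 \wt Y(E(h))=dE(h)Z(h),\qquad\abs{Z(h)}\le C_1,\qquad\abs{Z_I(h)-\one}\le\tfrac12 .
\end{equation}
The matrix $Z$ is continuous, since $Z=(dE^{\mathsf T}dE)^{-1}dE^{\mathsf T}\,\wt Y(E)$.
Finally, $Z_I$ is invertible, so $\wt Y(E(h))$ has rank $p$.

\step{Step 2. Proof of \textup{(b)}.}
Let $\varrho(x,y)<\delta r/C_1$. Since all $\ell_k\ge1$, there is a path $\gamma$ from $x$ to
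$y$ with $\dot\gamma=\wt Y(\gamma)a(t)$, where $a$ is measurable and
$\sup\abs a<\delta/C_1$. By Carath\'eodory's theorem, the problem
\[
 \dot\theta=Z(\theta)a(t),\qquad\theta(0)=0
\]
has a solution. Its speed is at most $C_1\sup\abs a<\delta$, so it exists on $[0,1]$ and
stays in $\BE(\delta)$. By \eqref{Z}, $E\circ\theta$ solves the same Cauchy problem as
$\gamma$. As $\wt Y$ is Lipschitz, the two paths coincide, and $y=E(\theta(1))$.

\step{Step 3. Proof of \textup{(c)}.}
Let $h,h'\in\BE(\e)$. We first find $u\in\R^p$ and a path $\theta$ such that
\begin{equation}\label{join}
 \dot\theta=Z_I(\theta)u,\qquad\theta(0)=h,\qquad\theta(1)=h'.
\end{equation}
Let $\mathcal K$ be the set of $6\e$-Lipschitz paths $\theta\colon[0,1]\to\R^p$ with
$\theta(0)=h$. It is convex and compact in the uniform norm, and its elements stay in
$\BE(7\e)$. For $\theta\in\mathcal K$ put
\[
 u_\theta=\Bigl(\int_0^1Z_I(\theta(\tau))\,d\tau\Bigr)^{-1}(h'-h),\qquad
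 S\theta(t)=h+\int_0^tZ_I(\theta(\tau))\,u_\theta\,d\tau .
\]
By \eqref{Z}, the matrix being inverted is within $1/2$ of $\one$. Hence
$\abs{u_\theta}\le4\e$, and $S\theta$ has speed at most $6\e$. So $S$ maps $\mathcal K$ into
itself, and it is continuous because $Z$ is. Schauder's theorem gives a fixed point $\theta$,
which satisfies \eqref{join} with $u=u_\theta$.

Now suppose that $E(h)=E(h')$. By \eqref{Z}, $\gamma=E\circ\theta$ is a closed integral curve
of $V=\wt Y_Iu$. The Lipschitz constant of $V$ is at most $rL$, which is at most $1/2$ if
$r_0$ is small. Let $\mu=\max\abs{\dot\gamma}$. Since $\int_0^1\dot\gamma=0$, we have for
every $t$
\[
 \abs{\dot\gamma(t)}=\Bigl|\int_0^1\bigl(V(\gamma(t))-V(\gamma(\tau))\bigr)d\tau\Bigr|
 \le\frac12\max_\tau\abs{\gamma(t)-\gamma(\tau)}\le\frac\mu2 .
\]
Thus $\mu=0$, that is, $dE(\theta)\dot\theta=0$. As $dE$ is injective, $\theta$ is constant
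and $h=h'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-\textup{(i)}]
Let $R=r/\e\le r_0$ and choose $I$ maximal at $(x,R)$. Let $\Delta$ be the diagonal matrix
with entries $\e^{\ell_{i_1}},\dots,\e^{\ell_{i_p}}$. Then
\[
 E_{I,x,r}=E_{I,x,R}\circ\Delta,\qquad\BE(\e^s)\subseteq\Delta\BE(1)\subseteq\BE(\e).
\]
Theorem~\ref{bb} at radius $R$ gives smoothness and injectivity on $\BE(1)$. Its part (b),
with $\delta=\e^s$, gives \eqref{incl}. Passing from $R$ to $r$ multiplies both the numerator
and the denominator in \eqref{jac} by $\det\Delta$, so \eqref{jac} follows from part (a).
\end{proof}

\section{Doubling property and Poincar\'e inequality}\label{poinc}

Fix $x\in\Omega$. Write $p=p_x$, $\sigma=\sigma^p$, $B(y,t)=\Bcc(y,t)$ and
$\abs{Xf}=\sum_j\abs{X_jf}$. By Theorem~\ref{bb}-(a),(b), there is a constant $r_1>0$ such
that $\Sigma=B(x,r_1)$ lies in $\Omega_1$ and $p_y=p$ for all $y\in\Sigma$. In this section
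all balls have their centre in $\Sigma$ and radius below a small constant.

\begin{proof}[Proof of Theorem \ref{main}-\textup{(ii)}]
Put $K=C_1/\e$. If $I$ is maximal at $(y,Kt)$, then Theorem~\ref{bb}-(b) and
\eqref{duration} give
\begin{equation}\label{sandwich}
 B(y,t)\subseteq E_{I,y,Kt}(\BE(\e))\subseteq B(y,NKt).
\end{equation}
By the area formula and Theorem~\ref{bb}-(a),(c), the middle set has measure comparable to
$\lambda(y,Kt)$. Together with \eqref{lambda}, the two inclusions yield
\begin{equation}\label{volume}
 \sigma(B(y,t))\approx\lambda(y,t).
\end{equation}
The doubling property follows from \eqref{volume} and \eqref{lambda}.
\end{proof}

By the triangle inequality and doubling, two balls have comparable measures if their radii
are comparable to $t$ and their centres are at $\dcc$-distance at most $Ct$. We use this
freely below. The next lemma is a Poincar\'e inequality with a larger ball on the right.

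\begin{lemma}\label{weak}
Let $\kappa=1+2KN$. For every small ball $B=B(z,t)\subseteq\Sigma$ and every $f\in C^1$,
\[
 \int_B\int_B\abs{f(y')-f(y)}\,d\sigma(y')\,d\sigma(y)
 \le Ct\,\sigma(B)\int_{B(z,\kappa t)}\abs{Xf}\,d\sigma .
\]
\end{lemma}

\begin{proof}
Put $R=2Kt$ and let $y\in B$. By \eqref{sandwich},
$B\subseteq B(y,2t)\subseteq E_{I,y,R}(\BE(\e))$, where $I$ is maximal at $(y,R)$. The
Jacobian of this map is at most $C\lambda(y,R)\le C\sigma(B)$. We apply the area formula
and, because $I$ depends on $y$, we sum over all $p$-tuples:
\begin{equation}\label{area}
 \int_B\abs{f(y')-f(y)}\,d\sigma(y')\le C\sigma(B)\sum_{I\in\I(p,q)}
 \int_{\BE(\e)}\abs{f(E_{I,y,R}(h))-f(y)}\,dh .
\end{equation}

Now fix $I$ and $h$. Then $E_{I,y,R}(h)=\phi_T(y)$, where $\phi_\tau$ is a broken flow of the
fields $\pm RX_j$, independent of $y$, with $T\le N$. Each $\phi_\tau$ maps $B$ into
$B(z,\kappa t)$. By Gronwall's inequality, $\abs{y-y'}\le C\abs{\phi_\tau(y)-\phi_\tau(y')}$
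on $B$. A $C$-Lipschitz map increases Hausdorff measure by a factor at most $C^p$, so
$\sigma(B\cap\phi_\tau^{-1}(A))\le C^p\sigma(A\cap B(z,\kappa t))$ for all Borel sets $A$.
Therefore
\[
 \int_B\abs{f(\phi_T(y))-f(y)}\,d\sigma(y)
 \le R\int_0^T\!\!\int_B\abs{Xf}(\phi_\tau(y))\,d\sigma(y)\,d\tau
 \le Ct\int_{B(z,\kappa t)}\abs{Xf}\,d\sigma .
\]
Integrating \eqref{area} over $y\in B$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-\textup{(iii)}]
Let $B=B(x,r)$, $\beta=1/(2\kappa)$ and $r_k=(1-\beta)^kr$. Given $y\in B$, take a path
$\gamma\colon[0,1]\to B$ from $x$ to $y$ with
$\dcc(\gamma(t),\gamma(t'))\le r\abs{t-t'}$. The points $y_k=\gamma(1-r_k/r)$, $k\ge0$,
satisfy
\[
 \dcc(x,y_k)\le r-r_k,\qquad\dcc(y_k,y)\le r_k,\qquad\dcc(y_k,y_{k+1})\le\beta r_k .
\]
Put $B_k=B(y_k,\beta r_k)$. The first ball $B_0=B(x,\beta r)$ does not depend on $y$, and
\[
 B_k\cup B_{k+1}\subseteq B(y_k,2\beta r_k),\qquad
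 B(y_k,2\kappa\beta r_k)=B(y_k,r_k)\subseteq B\cap B(y,2r_k).
\]
By \eqref{volume}, the balls $B_k$, $B_{k+1}$ and $B(y_k,2\beta r_k)$ have measure comparable
to $\lambda(z,r_k)$ for every $z\in B(y_k,r_k)$. Lemma~\ref{weak}, applied to
$B(y_k,2\beta r_k)$, thus gives
\[
 \abs{f_{B_{k+1}}-f_{B_k}}\le Cr_k\int_{B\cap B(y,2r_k)}
 \frac{\abs{Xf}(z)}{\lambda(z,r_k)}\,d\sigma(z).
\]
Since $f$ is continuous, $f_{B_k}\to f(y)$. So $\abs{f(y)-f_{B_0}}$ is at most the sum of the
right-hand sides over $k\ge0$. This sum no longer involves the path $\gamma$. We integrate
it over $y\in B$ and use Tonelli's theorem and \eqref{volume}:
\[
 \int_B\abs{f-f_{B_0}}\,d\sigma
 \le C\sum_{k\ge0}r_k\int_B\abs{Xf}(z)\,\frac{\sigma(B(z,2r_k))}{\lambda(z,r_k)}\,d\sigma(z)
 \le Cr\int_B\abs{Xf}\,d\sigma .
\]
Finally, $\int_B\abs{f-f_B}\,d\sigma\le2\int_B\abs{f-f_{B_0}}\,d\sigma$.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
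\setlength{\itemsep}{0pt}

\bibitem{BBP} M.~Bramanti, L.~Brandolini and M.~Pedroni, \emph{Basic properties of nonsmooth
H\"ormander's vector fields and Poincar\'e's inequality}, Forum Math. \textbf{25} (2013),
703--769.

\bibitem{Douglas} R.~G. Douglas, \emph{On majorization, factorization, and range inclusion of
operators on Hilbert space}, Proc. Amer. Math. Soc. \textbf{17} (1966), 413--415.

\bibitem{EL} S.~Eriksson-Bique and E.~Le Donne, \emph{Non-smooth sub-Riemannian manifolds
with non-integer dimension and a Poincar\'e inequality}, arXiv:2610.17863.

\bibitem{FLW} B.~Franchi, G.~Lu and R.~L. Wheeden, \emph{A relationship between
Poincar\'e-type inequalities and representation formulas in spaces of homogeneous type},
Internat. Math. Res. Notices (1996), no.~1, 1--14.

\bibitem{HK} P.~Haj{\l}asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math.
Soc. \textbf{145} (2000), no.~688.

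\bibitem{Hermann} R.~Hermann, \emph{The differential geometry of foliations, II}, J. Math.
Mech. \textbf{11} (1962), 303--315.

\bibitem{Jerison} D.~Jerison, \emph{The Poincar\'e inequality for vector fields satisfying
H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem{LM} E.~Lanconelli and D.~Morbidelli, \emph{On the Poincar\'e inequality for vector
fields}, Ark. Mat. \textbf{38} (2000), 327--342.

\bibitem{MMballs} A.~Montanari and D.~Morbidelli, \emph{Nonsmooth H\"ormander vector fields
and their control balls}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2339--2375.

\bibitem{MM} A.~Montanari and D.~Morbidelli, \emph{Step-$s$ involutive families of vector
fields, their orbits and the Poincar\'e inequality}, J. Math. Pures Appl. \textbf{99} (2013),
375--394; arXiv:1106.2410.

\bibitem{MMexp} A.~Montanari and D.~Morbidelli, \emph{Almost exponential maps and
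integrability results for a class of horizontally regular vector fields}, Potential Anal.
\textbf{38} (2013), 611--633; arXiv:1201.5228.

\bibitem{MMfrob} A.~Montanari and D.~Morbidelli, \emph{A Frobenius-type theorem for singular
Lipschitz distributions}, J. Math. Anal. Appl. \textbf{399} (2013), 692--700.

\bibitem{MMjac} A.~Montanari and D.~Morbidelli, \emph{Generalized Jacobi identities and
ball-box theorem for horizontally regular vector fields}, J. Geom. Anal. \textbf{24} (2014),
687--720; arXiv:1201.5209.

\bibitem{Morbidelli} D.~Morbidelli, \emph{Fractional Sobolev norms and structure of
Carnot--Carath\'eodory balls for H\"ormander vector fields}, Studia Math. \textbf{139}
(2000), 213--244.

\bibitem{NSW} A.~Nagel, E.~M. Stein and S.~Wainger, \emph{Balls and metrics defined by vector
fields I: Basic properties}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem{SS} B.~Stovall and B.~Street, \emph{Coordinates adapted to vector fields: canonical
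coordinates}, Geom. Funct. Anal. \textbf{28} (2018), 1780--1862.

\bibitem{Street} B.~Street, \emph{Multi-parameter Carnot--Carath\'eodory balls and the
theorem of Frobenius}, Rev. Mat. Iberoam. \textbf{27} (2011), 645--732.

\bibitem{TW} T.~Tao and J.~Wright, \emph{$L^p$ improving bounds for averages along curves},
J. Amer. Math. Soc. \textbf{16} (2003), 605--638.

\bibitem{Yorke} J.~A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant},
Proc. Amer. Math. Soc. \textbf{22} (1969), 509--512.

\end{thebibliography}

\end{document}
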